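\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}[section]
\newtheorem{obs}[clm]{Observation}
\newtheorem{lem}[clm]{Lemma}
\newtheorem{prop}[clm]{Proposition}
\newtheorem{cor}[clm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}

\title{The Optimal Density of Levels Separating the Mean from the Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$, $n\ge2$, be independent random variables which are unbounded from above, and let $S$ be their average with arbitrary positive weights. We prove that
$$\Pro\big(\min(X_1,\dots,X_n)>m \,\big|\, S>m\big)\to0$$
as $m\to\infty$ along a set of lower density at least $1-1/n$. The constant is optimal for equal weights, and for all weights when $n=2$. For any given weights, we identify the optimal density as the value of an extremal problem on partitions of an interval.
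\end{abstract}

\section{Introduction}

Call a real random variable $X$ \emph{unbounded} if $\Pro(X>m)>0$ for every $m$. For independent unbounded $X,Y$, the ratio
$$\frac{\Pro\big(\frac{X+Y}{2}>m\big)}{\Pro\big(\min(X,Y)>m\big)}$$
is at least $1$. Answering a question of Alon, Feldheim and Feldheim \cite{FF} proved, for non-negative variables, that it tends to infinity along some sequence of levels $m$. It may nevertheless stay bounded on a large set. Take $X,Y$ on the non-negative integers with $\Pro(X\ge k)=\Pro(Y\ge k)=e^{-k^2}$. The ratio is at least $e^{2k+1}$ for $m\in(k,k+\frac12)$, but at most $\sum_{j\in\Z}e^{-2j^2}<2$ for $m\in(k+\frac12,k+1)$.

How large must the set of levels which separate the two tails be? Our main result is that this example is the worst possible, even if the average is weighted. We write $|A|$ for Lebesgue measure. The \emph{lower} and \emph{upper density} of $A$ are the lower and upper limits of $|A\cap[0,M]|/M$ as $M\to\infty$.

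\begin{thm}\label{thm: main}
Let $X,Y$ be independent and unbounded, and let $\lm\in(0,1)$. There is a set $D\subseteq[0,\infty)$ of lower density at least $\frac12$ such that
$$\lim_{m\to\infty,\ m\in D}\ \frac{\Pro(\lm X+(1-\lm)Y>m)}{\Pro(X>m)\Pro(Y>m)}=\infty .$$
For every $\lm$ the constant $\frac12$ is optimal: there are independent, unbounded, non-negative $X,Y$ for which the ratio tends to $1$ along a set of density $\frac12$.
\end{thm}

Section~\ref{sec: several} extends the theorem to any number of variables, and Section~\ref{sec: free} gives a version which is uniform over all distributions. Section~\ref{sec: logconc} describes a condition under which the exceptional levels have density zero. The proofs are outlined in Section~\ref{sec: ideas}.

\subsection{Several variables and general norms}\label{sec: several}

Fix $n\ge2$ and positive weights $\lm=(\lm_1,\dots,\lm_n)$ with sum $1$. For independent $X_1,\dots,X_n$ put
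$$S=\sum_{j=1}^n\lm_jX_j,\qquad R(m)=\frac{\Pro(S>m)}{\prod_{j=1}^n\Pro(X_j>m)} .$$
The optimal density is governed by the following deterministic problem. A \emph{grid} is a tuple $T=(T_1,\dots,T_n)$ of finite subsets of $[0,1]$, each containing $0$ and $1$. For $m\in[0,1]\setminus\bigcup_jT_j$, let $a_j(m)<m<b_j(m)$ be the two neighbours of $m$ in $T_j$. Let $Z(T)$ be the set of those $m$ for which
\begin{equation}\label{eq: Z}
\lm_ja_j(m)+\sum_{i\ne j}\lm_ib_i(m)<m\qquad\text{for every } j,
\end{equation}
and define $\rho(\lm)=\sup_T|Z(T)|$.

\begin{thm}\label{thm: general}
For every $n\ge2$ and every $\lm$ the following hold.
\begin{enumerate}[(a)]
\item If $X_1,\dots,X_n$ are independent and unbounded, then $R(m)\to\infty$ as $m\to\infty$ outside a set of upper density at most $\rho(\lm)$.
\item There are independent, unbounded, non-negative $X_1,\dots,X_n$ such that $R(m)\to1$ along a set of density $\rho(\lm)$.
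\item $\max\big(\min_j\lm_j,\frac1{n!}\big)\le\rho(\lm)\le\frac1n$. In particular, $\rho(\lm)=\frac1n$ if $n=2$ or if the weights are equal.
\item For identically distributed variables, (a) and (b) hold with $\min_j\lm_j$ in place of $\rho(\lm)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm: main} is the case $n=2$. For $n\ge3$ and unequal weights we do not evaluate $\rho(\lm)$ in closed form.

The weaker conclusion $\limsup R(m)=\infty$ is proved in \cite[Theorem 2]{FF} for i.i.d.\ variables, and is posed as \cite[Conjecture 1]{FF} for two independent ones. The i.i.d.\ result there is uniform in the weights, and this feature is retained here. Indeed, the unweighted mean is the average of the $n$ sums obtained from $S$ by cyclic shifts of the weights, so in the i.i.d.\ case $\Pro(S>m)\ge\frac1n\Pro(\frac1n\sum_jX_j>m)$. Hence one set of lower density at least $1-\frac1n$ serves all weights at once. We also obtain a density form of \cite[Conjecture 2]{FF}.

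\begin{cor}\label{cor: norm}
Let $n\ge2$, let $\|\cdot\|$ be a norm on $\R^n$, and let $v\in(0,\infty)^n$. If $X_1,\dots,X_n$ are independent and unbounded, then
$$\frac{\Pro\big(\|(X_1,\dots,X_n)\|>m\|v\|\big)}{\prod_j\Pro(X_j>mv_j)}\to\infty$$
along a set of lower density at least $1-\frac1n$.
\end{cor}

\subsection{A distribution-free inequality}\label{sec: free}

In \cite{FF} the problem is related to distribution-free comparison inequalities, such as the 123 theorem of Alon and Yuster \cite{AY}. In this direction, Steinerberger \cite{St} gave a lower bound, sharp up to constants, on $\sup_m\Pro(X\le m,\ X+Y\ge2m)$ for non-negative i.i.d.\ variables with bounded density. Like the results of \cite{FF}, it concerns the best level rather than the proportion of good ones.

Theorem~\ref{thm: general} comes from a distribution-free estimate on that proportion, which applies to bounded variables as well.

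\begin{thm}\label{thm: free}
For all $C,\ep>0$ there is $\eta=\eta(C,\ep,\lm)>0$ such that, for any independent real random variables $X_1,\dots,X_n$ and any $M>0$,
$$\Big|\Big\{m\in[0,M]:\ 0<\Pro(X_j>m)\le\eta\,\Pro(X_j\ge0)\text{ for all } j,\ \text{ and } R(m)\le C\Big\}\Big|\le(\rho(\lm)+\ep)M .$$
For identically distributed variables, $\rho(\lm)$ may be replaced by $\min_j\lm_j$.
\end{thm}

The value of $\eta$ given by the proof is extremely small, and we make no claim about the optimal rate of divergence of $R$.

\subsection{An application to log-concave tails}\label{sec: logconc}

The extremal examples are discrete. Regularity of just one of the variables, with no further assumption on the others, is enough to make the exceptional set negligible.

\begin{cor}\label{cor: logconc}
Let $X_1,\dots,X_n$ be independent and unbounded, and suppose that $\log\Pro(X_1>x)$ is concave for large $x$. Then $R(m)\to\infty$ along a set of density $1$.
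\end{cor}

\subsection{Main ideas and outline}\label{sec: ideas}

Following \cite{FF}, we work with logarithmic tails and compare them with a convex minorant. Let $G$ be minus the logarithm of the tail of $\min_jX_j$, and call a level \emph{bad} if $R$ is at most a given constant there. The proof has three parts.
\begin{itemize}
\item (Dense case.) If nearly all levels in an interval are bad, then $G$ increases by a bounded amount on it, except near its right end. The tolerated proportion of other levels does not depend on the bound on $R$.
\item (General case.) A level which closely follows a bad one, as measured by $G$, is bad with a larger constant. Pigeonholing over scales therefore leads back to the dense case. It follows that most bad levels form clusters, on which the tails vary little and between which they drop sharply.
\item (Grids.) The right ends of the clusters form a grid $T$, and most bad levels lie in $Z(T)$. A product inequality on each cell of the grid gives $|Z(T)|\le\frac1n$.
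\end{itemize}

The dense case relies on a sumset estimate of Ruzsa \cite{Ru}. Deriving near-convexity from sumsets of level sets is familiar from the stability theory of the Pr\'ekopa--Leindler inequality (see \cite{BFR}). For approximately convex functions with no exceptional set, see \cite{NN}.

Section~\ref{sec: red} states the clustering property, Proposition~\ref{prop: cluster}, and deduces Theorem~\ref{thm: free} from it. The proposition is proved in Sections~\ref{sec: dense} and~\ref{sec: cluster}. Theorem~\ref{thm: general} and the corollaries are proved in Section~\ref{sec: grids}.

\section{Proof of Theorem~\ref{thm: free}: reduction to clustering}\label{sec: red}

\subsection{Preliminaries}

{\bf Basic notation.} It is convenient to use weak inequalities. Define
$$g_j(x)=-\log\Pro(X_j\ge x),\qquad G=\sum_{j=1}^ng_j,\qquad r(m)=G(m)+\log\Pro(S\ge m),$$
the last one whenever $G(m)<\infty$. The functions $g_j:\R\to[0,\infty]$ are non-decreasing and left-continuous. We have $r=\log R$ except at the countably many atoms of $X_1,\dots,X_n$ and $S$. Any compact interval of levels can be normalized to $[0,1]$ by applying one increasing affine map to all the variables.

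\begin{obs}
Suppose that $G(m)<\infty$. Then
\begin{align}
G(m)&\le \sum_jg_j(x_j)+r(m)&&\text{whenever }\sum_j\lm_jx_j\ge m,\label{eq: basic}\\
r(m)&\le r(m')+G(m)-G(m')&&\text{whenever } m'\le m.\label{eq: shift}
\end{align}
\end{obs}
\begin{proof}
For \eqref{eq: basic}, the event $\bigcap_j\{X_j\ge x_j\}$ implies $S\ge m$. For \eqref{eq: shift}, use $\Pro(S\ge m)\le\Pro(S\ge m')$.
\end{proof}

{\bf Clusters.} The next proposition says that, after a small set is removed, any two bad levels are either close or far apart in terms of each $g_j$.

\begin{prop}\label{prop: cluster}
For $\ep>0$, $K\ge1$ and $\Lambda\ge2$ there is $\kappa^*=\kappa^*(\ep,K,\Lambda,\lm)$ with the following property. Let $X_1,\dots,X_n$ be independent, and let $B\subseteq[0,M]$ be a measurable set on which $G<\infty$ and $r\le K$. Then there are $\kappa\in[K,\kappa^*]$ and a compact set $B_0\subseteq B$ with $|B\setminus B_0|\le\ep M$, on which every $g_j$ is continuous, such that
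\begin{equation}\label{eq: cluster}
|g_j(m)-g_j(m')|\notin(\kappa,\Lambda\kappa]\qquad\text{for all } m,m'\in B_0\text{ and all } j .
\end{equation}
\end{prop}

Since $\Lambda\ge2$, property \eqref{eq: cluster} makes $|g_j(m)-g_j(m')|\le\kappa$ an equivalence relation on $B_0$. We call its classes \emph{$j$-clusters}. There are finitely many of them, and each is the intersection of $B_0$ with a compact interval.

\subsection{From clusters to a grid}

\begin{proof}[Reduction of Theorem~\ref{thm: free} to Proposition~\ref{prop: cluster}]
Assume $M=1$. Take $K=\max(1,\log C)$, $\Lambda=n$ and $\eta=e^{-n\kappa^*-1}$. Let $B$ be the set in the theorem, with the atoms of $X_1,\dots,X_n,S$ removed, and let $\kappa,B_0$ be given by the proposition. By the choice of $\eta$, we have $g_j>g_j(0)+n\kappa$ on $B$.

Let $T_j$ consist of $0$, $1$ and the maxima of all $j$-clusters. Consider $m\in B_0\setminus\bigcup_jT_j$. For each $j$, the point $b_j(m)$ is the maximum of the $j$-cluster of $m$, while $a_j(m)$ is either $0$ or a point of an earlier $j$-cluster. Thus
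$$g_j(b_j(m))\le g_j(m)+\kappa,\qquad g_j(a_j(m))<g_j(m)-n\kappa .$$
Consequently, for every $j$,
$$g_j(a_j(m))+\sum_{i\ne j}g_i(b_i(m))<G(m)-\kappa\le G(m)-r(m).$$
By \eqref{eq: basic} this forces \eqref{eq: Z}, so $m\in Z(T)$. Hence $|B|\le|Z(T)|+\ep\le\rho(\lm)+\ep$.

If the variables are identically distributed, the sets $T_j$ coincide. On a gap $(a,b)$ of this common set, \eqref{eq: Z} reads $m>b-(b-a)\min_j\lm_j$. Therefore $|Z(T)|=\min_j\lm_j$.
\end{proof}

\section{Proof of Proposition~\ref{prop: cluster}: dense case}\label{sec: dense}

The goal of this section is the following statement. It is essential that $\delta$ does not depend on $K$.

\begin{prop}\label{prop: dense}
For every $\ep\in(0,\frac12)$ there are $\delta>0$ and a function $\Gamma(K)\ge K$, both depending only on $\ep$ and $\lm$, such that the following holds for all $K\ge1$. If $J=[p,q]$, $G(q)<\infty$ and $|\{m\in J: r(m)>K\}|\le\delta|J|$, then
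$$G(q-2\ep|J|)-G(p)\le\Gamma(K).$$
\end{prop}

We first bound $G$ from above on the intervals where it leaves its convex minorant. We then show that $G$ cannot be nearly affine over a long range of its values.

\subsection{Preliminaries}

{\bf Reduction to two variables.} Replace $X_2,\dots,X_n$ by their minimum, with weight $1-\lm_1$. This preserves $G$ and does not increase $r$. Throughout this section we may therefore assume that $n=2$ and, after relabelling, that
$$S=\al X_1+\beta X_2,\qquad \al+\beta=1,\qquad 0<\beta\le\tfrac12 .$$

{\bf Sumsets.} Raikov's theorem \cite{Ra} (see also \cite{Kn}) states that non-empty compact subsets $U,V$ of the circle $\R/\al\Z$ satisfy $|U+V|\ge\min(\al,|U|+|V|)$. The next lemma follows from it by Ruzsa's folding argument \cite{Ru}.

\begin{lem}\label{lem: sumset}
If $A\subseteq[0,1]$ is compact and contains $0$ and $1$, then
$$|\al A+\beta A|\ge|A|+\beta\min(|A|,1-|A|).$$
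\end{lem}
\begin{proof}
The projections of $\al A$ and $\beta A$ to $\R/\al\Z$ have measures $\al|A|$ and $\beta|A|$. So the projection of $\al A+\beta A$ has measure at least $\min(\al,|A|)$. The sumset contains both $\beta A$ and $\al+\beta A$, so a part of this projection of measure $\beta|A|$ is covered twice. Hence
$$|\al A+\beta A|\ge\min(\al,|A|)+\beta|A|=|A|+\min\big(\al(1-|A|),\beta|A|\big),$$
and it remains to recall that $\al\ge\beta$.
\end{proof}

\subsection{Intervals on which $G$ lies above its chord}

\begin{lem}\label{lem: chord}
Let $0<\xi\le\beta/4$ and $\delta_0=\beta^3\xi/18$. There is $C_0=C_0(\xi,\beta)\ge1$ such that the following holds for all $K\ge1$. Let $I$ be a compact interval on which $G$ is finite, and let $\ell$ be the affine function agreeing with $G$ at its endpoints. Suppose that $G\ge\ell$ on $I$ and $|\{m\in I:r(m)>K\}|\le\delta_0|I|$. Then
$$|\{m\in I: G(m)-\ell(m)>C_0K\}|\le\xi|I| .$$
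\end{lem}

\begin{proof}
Assume $I=[0,1]$, and put $E=\{m\in I: r(m)\le K\}$ and $\theta=G(1)-G(0)$. Define
$$f_1(x)=g_1(x)-g_1(0)-\al\theta x,\qquad f_2(x)=g_2(x)-g_2(0)-\beta\theta x,\qquad f=f_1+f_2=G-\ell\ge0 .$$
Then $f_1(0)=f_2(0)=0$ and $d:=f_1(1)=-f_2(1)$. By \eqref{eq: basic}, for $x,y\in I$,
\begin{equation}\label{eq: f}
f(\al x+\beta y)\le f_1(x)+f_2(y)+K\qquad\text{whenever }\al x+\beta y\in E .
\end{equation}
Let $U$ be the set of $z\in I$ for which $\al z$, $\beta z$, $\al z+\beta$ and $\al+\beta z$ all lie in $E$. Then $|I\setminus U|\le\tau:=4\delta_0/\beta$, and for $z\in U$,
\begin{equation}\label{eq: four}
\begin{aligned}
0&\le f(\al z)\le f_1(z)+K,\qquad & 0&\le f(\beta z)\le f_2(z)+K,\\
0&\le f(\al z+\beta)\le f_1(z)-d+K,\qquad & 0&\le f(\al+\beta z)\le f_2(z)+d+K .
\end{aligned}
\end{equation}
For $c\ge0$ write $A_c=\{z\in I:f(z)\le c\}$, $\mu(c)=|A_c|$ and $\psi(c)=\min(\mu(c),1-\mu(c))$. We claim that
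\begin{align}
\mu(2c+6K)&\ge\mu(c)+\beta\psi(c)-2\tau-\delta_0,\label{eq: grow}\\
\mu(c+4K)&\ge\mu(c)+\beta\big(\mu(2c+6K)-\mu(c)\big)-\tau.\label{eq: contract}
\end{align}

Inequality \eqref{eq: grow} is trivial if $\mu(c)\le\tau$. Otherwise $A_c\cap U$ is non-empty. For $z$ in this set, the first line of \eqref{eq: four} gives $f_1(z),f_2(z)\ge-K$, and hence $f_1(z),f_2(z)\le c+K$. The second line then gives $|d|\le c+2K$. Thus $f_1,f_2\le c+2K$ on $A'=(A_c\cap U)\cup\{0,1\}$, and by \eqref{eq: f},
$$(\al A'+\beta A')\cap E\subseteq A_{2c+5K}.$$
Apply Lemma~\ref{lem: sumset} to compact subsets of $A'$ which contain $0,1$ and nearly exhaust its measure. Since $|A'|\ge\mu(c)-\tau$, and $s\mapsto s+\beta\min(s,1-s)$ is increasing and $2$-Lipschitz, we get \eqref{eq: grow}.

For \eqref{eq: contract}, let $\chi$ be the indicator of $A_{c+4K}$. A change of variables gives
$$2\mu(c+4K)=\int_0^1\Big(\al\chi(\al z)+\beta\chi(\beta z)+\al\chi(\al z+\beta)+\beta\chi(\al+\beta z)\Big)dz .$$
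In each line of \eqref{eq: four}, the two values of $f$ are non-negative and sum to at most $f(z)+2K$. So the integrand equals $2$ on $U\cap A_c$ and is at least $2\beta$ on $U\cap A_{2c+6K}$. This proves \eqref{eq: contract}.

Combining the two inequalities, and using $2\tau+\delta_0\le9\delta_0/\beta=\beta^2\xi/2$, we obtain
\begin{equation}\label{eq: step}
\mu(c+4K)\ge\mu(c)+\beta^2\xi/2\qquad\text{whenever }\xi\le\mu(c)\le1-\xi .
\end{equation}
Let $c_0=\min\{c\ge0:\mu(c)\ge\xi\}$ and $k=\lceil2/(\beta^2\xi)\rceil$. Iterating \eqref{eq: step} yields $\mu(c_0+4kK)\ge1-\xi$.

It remains to bound $c_0$. If $c_0>(4k+5)K$, then $c=c_0-5K$ is positive and satisfies $2c+6K\ge c_0+4kK$. By \eqref{eq: contract},
$$\mu(c_0-K)\ge\beta(1-\xi)-\tau\ge\xi,$$
contrary to the definition of $c_0$. The lemma follows with $C_0=8k+5$.
\end{proof}

\subsection{Intervals on which $G$ is nearly affine}

\begin{lem}\label{lem: affine}
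Let $K,D\ge1$, $D'=2D+2K+1$ and $N=4D'e^{D'}/(\al\beta)$. Let $I$ be a compact interval on which $G$ is finite, and let $\ell$ be an affine function of slope $N/|I|$. Then the set
$$F=\{m\in I:\ r(m)\le K,\ \ 0\le G(m)-\ell(m)\le D\}$$
satisfies $|I\setminus F|>|I|/32$.
\end{lem}

\begin{proof}
Suppose not, and set $\Delta=D'|I|/N\le|I|/8$. For $x,y\in I$ write $u=\al x+\beta y$ and $v=\al y+\beta x$. Call $(x,y)$ \emph{good} if $x,y,u,v$ and $u+\Delta$ all lie in $F$. For a uniform pair in $I^2$, the densities of $u$ and $v$ are at most $2/|I|$. So the pair fails to be good with probability at most $\frac2{32}+\frac4{32}+2(\frac1{32}+\frac18)=\frac12$. Changing variables from $(x,y)$ to $(x,u)$, we find $u$ for which
$$V=\big\{x:\ \big(x,(u-\al x)/\beta\big)\text{ is good}\big\}\quad\text{has measure at least }\beta|I|/2 .$$

Let $x\in V$ and $y=(u-\al x)/\beta$. By \eqref{eq: basic} at the level $v$, and since $x+y=u+v$,
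$$g_1(x)+g_2(y)=G(x)+G(y)-\big(g_1(y)+g_2(x)\big)\le G(x)+G(y)-G(v)+K\le\ell(u)+2D+K .$$
On the other hand, $u+\Delta\in F$ gives
$$\Pro(S\ge u+\Delta)\le e^{K-\ell(u)-D'}=e^{-\ell(u)-2D-K-1}.$$
Hence the event $Q_x=\{X_1\ge x,\ X_2\ge y,\ S<u+\Delta\}$ has probability at least $\frac12e^{-\ell(u)-2D-K}$. On $Q_x$ we have $S\ge u$ and $x\in(X_1-\Delta/\al,X_1]$. By Fubini's theorem, and since $u\in F$,
$$\frac{\beta|I|}{4}e^{-\ell(u)-2D-K}\le\int_V\Pro(Q_x)\,dx\le\frac\Delta\al\,\Pro(S\ge u)\le\frac\Delta\al\,e^{K-\ell(u)} .$$
This says that $N\le4D'e^{D'-1}/(\al\beta)$, a contradiction.
\end{proof}

\subsection{Comparison with the convex minorant}

The geometric series in the next proof adapts the treatment of convex log-tails in \cite[Section 2.2]{FF}.

\begin{proof}[Proof of Proposition~\ref{prop: dense}]
Assume $J=[0,1]$. Let $\xi=\min(\beta/4,\ep/192)$, take $\delta_0,C_0$ from Lemma~\ref{lem: chord}, and set $\delta=\xi\delta_0$.

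Let $h$ be the greatest convex minorant of $G$ on $[0,1]$. Since $G$ is bounded and lower semicontinuous there, $h$ is continuous and agrees with $G$ at $0$ and $1$, and on each component of the open set $\{G>h\}$ it is the chord of $G$. It is also non-decreasing, because $h\ge G(0)=h(0)$.

The components in which $\{r>K\}$ has relative measure greater than $\delta_0$ have total length at most $\xi$. Lemma~\ref{lem: chord} applies to the closures of all the others. Therefore the set
$$E=\{m\in[0,1]:\ r(m)\le K,\ \ G(m)-h(m)\le C_0K\}$$
satisfies
\begin{equation}\label{eq: E}
|[0,1]\setminus E|\le\delta+2\xi\le\ep/64 .
\end{equation}

Let $N$ be given by Lemma~\ref{lem: affine} with $D=C_0K+1$, and put $\theta_0=2N(N+2)/\ep$. We claim that the right derivative of $h$ satisfies $h'(1-\ep)\le\theta_0$. Suppose otherwise. Define $t_0=1-\ep$, and $t_{i+1}=t_i+N/h'(t_i)$ as long as $t_i<1$. The intervals $[t_i,t_{i+1}]$ cover $[1-\ep,1)$, since $h'$ is bounded on compact subsets of $[0,1)$. Call such an interval \emph{regular} if
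$$t_{i+1}<1\qquad\text{and}\qquad h'(t_{i+1})\le(1+1/N)h'(t_i).$$
The total length of the other intervals is at most
$$\frac N{\theta_0}+\frac N{\theta_0}\sum_{k\ge0}\Big(1+\frac1N\Big)^{-k}=\frac{N(N+2)}{\theta_0}=\frac\ep2 .$$
So the regular intervals have total length at least $\ep/2$, and by \eqref{eq: E} one of them, $I=[t_i,t_{i+1}]$, has $|I\setminus E|\le|I|/32$. The right tangent $\ell$ of $h$ at $t_i$ has slope $N/|I|$, and regularity gives $0\le h-\ell\le1$ on $I$. Thus $0\le G-\ell\le D$ on $I\cap E$. This contradicts Lemma~\ref{lem: affine} and proves the claim.

By \eqref{eq: E} there is a point $m\in E\cap[1-2\ep,1-\ep]$, and
$$G(1-2\ep)\le G(m)\le h(1-\ep)+C_0K\le G(0)+\theta_0+C_0K .$$
We may thus take $\Gamma(K)=\theta_0+C_0K$.
\end{proof}

\section{Proof of Proposition~\ref{prop: cluster}: general case}\label{sec: cluster}

We return to $n$ variables and write $\gamma=\min_j\lm_j$. The sets defined below are measurable because any union of non-degenerate intervals is a Borel set.

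\begin{proof}[Proof of Proposition~\ref{prop: cluster}]
It suffices to treat $\ep<\frac12$ and to obtain $|B\setminus B_0|\le(2n+7)\ep M$. At a cost of $\ep M$ in measure, assume that $B$ is compact and contains no discontinuity of any $g_j$. We may also assume that $|B|>0$ and, by decreasing $M$ and rescaling, that $M=\max B=1$. In particular $G(1)<\infty$.

\medskip
{\bf Choosing a scale.} Take $\delta$ and $\Gamma$ from Proposition~\ref{prop: dense}. Set
$$N_0=\Big\lceil\frac2{\ep^2\gamma}\Big\rceil+3,\qquad H=\Big\lceil\frac{6nN_0}\ep\Big\rceil,$$
and define recursively
$$L_0=0,\qquad\kappa_i=\Gamma(K+L_i),\qquad L_{i+1}=2(\Lambda^H\kappa_i+K).$$
The sequence $L_i$ increases, and so do the sets
$$E_i=\big\{m\in[0,1]:\ G(m)-G(m')\le L_i\text{ for some } m'\in B\text{ with } m'\le m\big\}.$$
We may therefore fix $i<\lceil1/(\ep\delta)\rceil$ with $|E_{i+1}\setminus E_i|\le\ep\delta$. By \eqref{eq: shift}, we have $r\le K+L_i$ on $E_i$. Write $L=L_{i+1}$ and $W=L/2-K=\Lambda^H\kappa_i$. Note that $W$ is at most a constant $\kappa^*$ depending only on $\ep,K,\Lambda,\lm$.

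\medskip
{\bf Covering $B$ by intervals on which $G$ varies little.} Let $p_1=\min B$, and define
$$q_k=\sup\{m\in B:G(m)<G(p_k)+L\},\qquad p_{k+1}=\min\{m\in B:G(m)\ge G(p_k)+L\},$$
stopping when the last set is empty. The finitely many intervals $J_k=[p_k,q_k]$ cover $B$, have disjoint interiors, and lie in $E_{i+1}$.

The intervals with $|J_k\setminus E_i|>\delta|J_k|$ have total length at most $\ep$. For these put $I_k=\{p_k\}$, and for the rest put $I_k=[p_k,q_k-2\ep|J_k|]$. The $I_k$ cover $B$ up to measure $3\ep$. By Proposition~\ref{prop: dense}, applied with $K+L_i$,
\begin{equation}\label{eq: small}
G,\text{ and hence every } g_j,\text{ varies by at most }\kappa_i\text{ on each } I_k .
\end{equation}

\medskip
{\bf Counting the intervals.} For $k\ge2$ let $s_k=p_k-p_{k-1}$. We claim that for every $j$,
\begin{equation}\label{eq: jump}
g_j(p_k+s_k/\gamma)-g_j(p_{k-1})\ge W .
\end{equation}
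This is clear if $g_j(p_k)-g_j(p_{k-1})\ge L/2$. Otherwise $\sum_{l\ne j}(g_l(p_k)-g_l(p_{k-1}))\ge L/2$. In that case apply \eqref{eq: basic} at $m=p_k\in B$, with $x_j=p_k+s_k/\gamma$ and $x_l=p_{k-1}$ for $l\ne j$. It gives $g_j(x_j)\ge g_j(p_k)+L/2-K$, and \eqref{eq: jump} follows.

Discard the intervals $I_k$, $k\ge2$, with $|I_k|<\ep s_k$. Their total length is at most $\ep$. For each $j$, partition $[0,1]$ into the intervals
$$P=\{m\in[0,1]:\ lW\le g_j(m)<(l+1)W\},\qquad l=0,1,\dots,$$
which we call \emph{$j$-blocks}. From each block $P$, discard the points at distance at most $\ep|P|$ from its endpoints. Over all $j$, this removes measure at most $2n\ep$. Let $B'$ be the set of points of $B$ which lie in a retained interval $I_k$ and have not been discarded.

Suppose that a retained $I_k$, $k\ge2$, contains a point $m\in B'\cap P$, where $P$ is a $j$-block. By \eqref{eq: jump}, one of the points $p_{k-1}$ and $p_k+s_k/\gamma$ lies outside $P$. Its distance from $m$ is at least $\ep|P|$, and at most $|I_k|+s_k/\gamma\le2|I_k|/(\ep\gamma)$. Hence $|I_k|\ge\ep^2\gamma|P|/2$. At most two such intervals extend beyond the closure of $P$. Counting $I_1$ as well, we conclude that
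\begin{equation}\label{eq: count}
\text{for every block } P,\text{ the set } B'\cap P\text{ is covered by at most } N_0\text{ of the intervals } I_k .
\end{equation}

\medskip
{\bf Finding an empty range of distances.} For an integer $0\le s<H$, say that $m\in B'$ \emph{occupies} $s$ if
$$|g_j(m)-g_j(m')|\in(\Lambda^s\kappa_i,\Lambda^{s+1}\kappa_i]\qquad\text{for some } m'\in B'\text{ and some } j .$$
Fix $m$ and $j$. The points $m'\in B'$ with $|g_j(m)-g_j(m')|\le W$ lie in at most three $j$-blocks. By \eqref{eq: small} and \eqref{eq: count}, the corresponding distances are covered by $3N_0$ intervals of length $\kappa_i$. Since $\Lambda\ge2$, each of these meets at most two of the ranges $(\Lambda^s\kappa_i,\Lambda^{s+1}\kappa_i]$. So $m$ occupies at most $6nN_0\le\ep H$ values of $s$.

By averaging, some $s$ is occupied by a set of measure at most $\ep$. Remove this set from $B'$, and let $B_0$ be a compact subset of the remainder which loses a further measure of at most $\ep$. Then \eqref{eq: cluster} holds with $\kappa=\Lambda^s\kappa_i\in[K,\kappa^*]$. The total loss is at most $\ep+3\ep+\ep+2n\ep+2\ep=(2n+7)\ep$.
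\end{proof}

\section{Proof of Theorem~\ref{thm: general}: the optimal density}\label{sec: grids}

\subsection{The exceptional set}

Let $X_1,\dots,X_n$ be independent and unbounded, and write $B_C=\{m\ge0:R(m)\le C\}$.

\begin{obs}\label{obs: diag}
If every $B_C$ has upper density at most $\sigma$, then $R(m)\to\infty$ outside a single set of upper density at most $\sigma$.
\end{obs}
\begin{proof}
Choose $M_k\uparrow\infty$ such that $|B_k\cap[0,M]|\le(\sigma+1/k)M$ for all $M\ge M_k$. Outside $B^*=\bigcup_k\big(B_k\cap[M_k,M_{k+1})\big)$ we have $R\to\infty$. For $M\in[M_k,M_{k+1})$ we have $B^*\cap[0,M]\subseteq B_k$, which gives the density bound.
\end{proof}

\begin{proof}[Proof of part (a) and of its analogue in (d)]
For any $\eta>0$, the conditions $0<\Pro(X_j>m)\le\eta\,\Pro(X_j\ge0)$ hold for all large $m$. By Theorem~\ref{thm: free}, every $B_C$ has upper density at most $\rho(\lm)$, and at most $\min_j\lm_j$ in the i.i.d.\ case. Now apply Observation~\ref{obs: diag}.
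\end{proof}

\subsection{Extremal distributions}

\begin{proof}[Proof of part (b) and of its analogue in (d)]
Choose grids $T^{(k)}$, $k\ge0$, with $|Z(T^{(k)})|\to\rho(\lm)$. Put
$$T_j=\bigcup_{k\ge0}\big(k+T^{(k)}_j\big),\qquad Z=\bigcup_{k\ge0}\big(k+Z(T^{(k)})\big).$$
The set $Z$ has density $\rho(\lm)$, and its points satisfy \eqref{eq: Z} with neighbours taken in $T_j$. List $\bigcup_jT_j$ as $0=z_0<z_1<\cdots$, and let $\omega_l=(n+2)^l$. Define independent unbounded variables $X_j$, with values in $T_j$, by
$$\Pro(X_j>x)=\exp\Big(-\sum_{l:\ z_l\in T_j,\ z_l\le x}\omega_l\Big).$$

Let $m\in Z\cap(z_l,z_{l+1})$. If $S>m$ and $X_j\le m$ for some $j$, then $X_j\le a_j(m)$, and \eqref{eq: Z} forces $X_i>b_i(m)$ for some $i$. This has probability at most $ne^{-\omega_{l+1}}$. On the other hand,
$$\prod_j\Pro(X_j>m)\ge e^{-n(\omega_0+\dots+\omega_l)}\ge e^{-n\omega_{l+1}/(n+1)}.$$
Therefore $1\le R(m)\le1+ne^{-\omega_{l+1}/(n+1)}$, and $R\to1$ along $Z$.

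Taking instead $T_j^{(k)}=\{0,1\}$ for all $j,k$ gives identically distributed variables and a set $Z$ of density $\min_j\lm_j$.
\end{proof}

\subsection{The grid problem}

\begin{proof}[Proof of part (c)]
We start with the upper bound. Fix a grid $T$, and let
$$t_i(m)=\frac{m-a_i(m)}{b_i(m)-a_i(m)} .$$
Each $t_i$ runs linearly from $0$ to $1$ on every gap of $T_i$, so $\int_0^1t_i^{\,n-1}dm=\frac1n$. We claim that every component $(p,q)$ of $[0,1]\setminus\bigcup_jT_j$ satisfies
\begin{equation}\label{eq: cell}
|Z(T)\cap(p,q)|\le\int_p^q\sum_{j=1}^n\lm_j\prod_{i\ne j}t_i(m)\,dm .
\end{equation}
Given this, summing over the components and applying H\"older's inequality yields
$$|Z(T)|\le\sum_{j=1}^n\lm_j\prod_{i\ne j}\Big(\int_0^1t_i^{\,n-1}dm\Big)^{1/(n-1)}=\frac1n .$$

To prove \eqref{eq: cell}, note that $a_i$ and $b_i$ are constant on $(p,q)$. With these constant values, put
$$w=\min_j\lm_j(b_j-a_j),\qquad x_i(m)=1-\frac{\lm_i(b_i-m)}w\quad\text{for } m\in[p,q].$$
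Since $w\le\lm_i(b_i-a_i)$, the positive part $x_i^+$ satisfies $x_i^+\le t_i\le1$ on $(p,q)$. Condition \eqref{eq: Z} is equivalent to $m>\sum_i\lm_ib_i-w$. Therefore
$$|Z(T)\cap(p,q)|\le w\Big(1-\sum_i\big(1-x_i(q)\big)\Big)^+\le w\prod_ix_i^+(q),$$
where we used $(1-\sum_iy_i)^+\le\prod_i(1-y_i)^+$ for $y_i\ge0$. Moreover, $p=a_j$ for some $j$, so the product $\prod_ix_i^+$ vanishes at $p$. As $x_j'=\lm_j/w$, we get
$$w\prod_ix_i^+(q)=w\int_p^q\Big(\prod_ix_i^+\Big)'dm\le\int_p^q\sum_j\lm_j\prod_{i\ne j}x_i^+\,dm,$$
which proves \eqref{eq: cell}.

We turn to the lower bounds. The grid $T_j=\{0,1\}$ gives $\rho(\lm)\ge\min_j\lm_j$. Next, fix a small $s>0$, let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and take
$$T_j=\{0,1\}\cup\Big([0,1]\cap\frac s{\lm_j}(\Z+U_j)\Big).$$
Suppose that $m$ is at distance more than $s/\min_j\lm_j$ from $0$ and $1$. Then almost surely $\lm_j(b_j(m)-a_j(m))=s$ for all $j$, and the variables $\lm_j(b_j(m)-m)/s$ are independent and uniform on $[0,1]$. Condition \eqref{eq: Z} says that their sum is less than $1$, which has probability $1/n!$. Thus $\mathbb E|Z(T)|\to1/n!$ as $s\to0$, and $\rho(\lm)\ge1/n!$.
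\end{proof}

\subsection{Norms and log-concave tails}

\begin{proof}[Proof of Corollary~\ref{cor: norm}]
Choose $c\in\R^n$ with $\langle c,v\rangle=\|v\|$ and $\langle c,x\rangle\le\|x\|$ for all $x$. If every $c_j$ is positive, apply Theorem~\ref{thm: general} to the variables $X_j/v_j$ with weights $c_jv_j/\|v\|$.

Otherwise $I=\{j:c_j>0\}$ is a non-empty proper subset of $\{1,\dots,n\}$. If $X_j>mv_j$ for $j\in I$ and $X_j\le mv_j$ for $j\notin I$, then $\sum_jc_jX_j>m\|v\|$. So the ratio is at least $\prod_{j\notin I}\Pro(X_j\le mv_j)/\Pro(X_j>mv_j)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: logconc}]
Fix $q_0\ge0$ such that $g_1$ is convex on $[q_0,\infty)$. Given $\ep,K,\Lambda$, apply Proposition~\ref{prop: cluster} to
$$B=\{m\in[q_0,M]:\ r(m)\le K,\ \ g_1(m)>g_1(q_0)+\Lambda\kappa^*\}.$$
Let $[p_k,q_k]$, $k\ge1$, be the convex hulls of the $1$-clusters, in increasing order. The function $g_1$ increases by more than $\Lambda\kappa$ on $[q_{k-1},p_k]$, and by at most $\kappa$ on $[p_k,q_k]$. By convexity, $q_k-p_k\le(p_k-q_{k-1})/\Lambda$. Hence $|B|\le(\ep+1/\Lambda)M$.

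The condition on $g_1(m)$ excludes only a bounded set of levels, independent of $M$. Since $\ep$ and $\Lambda$ are arbitrary, every $B_C$ has density zero. Observation~\ref{obs: diag} completes the proof.
\end{proof}

\end{document}
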